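\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec

\begin{document}

\def\eqref#1{(\ref{#1})}
\def\secref#1{Sec.~\ref{#1}}
\def\Ref#1{Ref.~\cite{#1}}
\def\EQ{\begin{equation}}
\def\endEQ{\end{equation}}
\def\lin{{\cal L}}
\def\scvar{\delta_{\rm s}}
\def\scsymm{\eta_{\rm s}}
\def\half{{\textstyle\frac{1}{2}}}

\title{A short proof of the scaling formula for conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Anco's scaling formula,
which recovers a scaling-homogeneous conserved current from its multiplier.
The required trivial current is constructed by the product rule alone,
through commutators with the coordinates.
No use is made of the Euler operator, the algebraic Poincar\'e lemma,
or the one-to-one correspondence between multipliers and conservation laws.
The proof holds for field equations of any order,
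with or without gauge freedom, on any open domain.
\end{abstract}

\maketitle

\section{Introduction}

A local conservation law of a field equation is usually found in two stages.
One first looks for a multiplier,
whose product with the equation is a total divergence,
and one then has to recover the current inside that divergence
\cite{Olver,AncoBluman,Cheviakov}.
For equations with a scaling symmetry,
Anco \cite[Theorem~2.2]{Anco03} showed that the second stage needs no integration.
The multiplier and the scaling symmetry are inserted into
the bilinear current that relates the linearized equation to its adjoint
\cite{Caviglia,AncoBluman}.
On solutions, the result is the desired current
times the scaling weight of its conserved quantity,
plus a curl $D_\beta\Theta^{\alpha\beta}$
with $\Theta^{\alpha\beta}$ local and antisymmetric.

Most of the work in this theorem lies in producing the curl.
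The original proof combines the Euler operator condition on multipliers
with two adjoint identities
to show that two currents have the same divergence.
Its last step then rests on the algebraic Poincar\'e lemma,
by which an identically conserved local current on a star-shaped domain is a curl.
(See Theorem~4.24 of \Ref{Olver},
proved there with higher Euler operators and a total homotopy operator.)
A later proof \cite{Anco16,AncoKara,Anco17} first identifies the bilinear current
with the symmetry variation of the conserved current
and then specializes to a scaling.
The identification is made by comparing multipliers,
so it requires equations in a solved form, Hadamard's lemma,
and the theorem that a multiplier determines its conservation law.
The shortest derivation known to us is due to T\'oth \cite[Sec.~4.1]{Toth},
who varies the multiplier identity and needs no regularity assumption.
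He uses the Euler operator to obtain equality
up to an identically conserved current,
and so the algebraic Poincar\'e lemma is again needed to reach a curl.

Our aim here is to prove the theorem, curl included, without any of these results.
We keep the two-step plan of \Ref{Anco16} and T\'oth's starting point,
but we leave the variation $v$ of the field arbitrary until the end.
It can then be replaced by $x^\alpha v$,
and this substitution produces the curl.
The idea of removing curls one order at a time
from a current linear in an arbitrary field is found in Wald's work \cite{Wald},
and the exactness property behind it
is a standard fact about the variational bicomplex \cite{Anderson}.
Our contribution is the proof, which quotes neither of these:
the reduction is done directly on solutions by two one-line identities.

The theorem is stated and proved in \secref{formula}.
Examples are given in \secref{examples},
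along with the extension to currents that are not themselves homogeneous.
\secref{conclude} has some final comments.

\section{Scaling Formula}
\label{formula}

Let
\EQ\label{ueq}
\Upsilon^A(x,u,\partial u,\partial^2u,\ldots)=0
\endEQ
be a system of any finite order
for fields $u^a(x)$ in $n\geq2$ variables $x^\alpha$.
The numbers of equations and fields may differ.
(Repeated indices are summed;
labels in parentheses do not count as repetitions.)
A local function is a smooth function of
$x$, $u$ and finitely many derivatives of $u$,
on a fixed open domain in these variables.
Total derivatives are written $D_\alpha$.
By an operator of order at most $k$ we mean a sum of terms
$c\,D_{\gamma_1}\cdots D_{\gamma_j}v^a$ with $j\leq k$ and $c$ local,
where the $v^a(x)$ are arbitrary smooth functions.
An example is the variation
$\delta_vf=(\rmd/\rmd\epsilon)f[u+\epsilon v]|_{\epsilon=0}$
of a local function $f$.
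Note that $\delta_v$ commutes with $D_\alpha$.

Two currents are related by ``$\simeq$'' if, on every solution of \eqref{ueq},
their difference is a curl $D_\beta\Theta^{\alpha\beta}$
for some fixed local $\Theta^{\alpha\beta}=-\Theta^{\beta\alpha}$.
When the currents are operators,
$\Theta^{\alpha\beta}$ is to be an operator too,
and the equality is to hold for all $v$.

Integration by parts in the linearization $\lin(v)^A=\delta_v\Upsilon^A$ gives
\EQ\label{green}
\omega_A\lin(v)^A-v^a\lin^*(\omega)_a=D_\alpha\Phi^\alpha(\omega,v)
\endEQ
where $\Phi^\alpha$ is a bilinear differential expression in $\omega,v$
with local coefficients.
Any such $\Phi^\alpha$ may be used below.
For second-order equations the standard choice is
\EQ\label{curr}
\Phi^\alpha(\omega,v)=
v^a\omega_A\frac{\partial\Upsilon^A}{\partial u^a_{,\alpha}}
-v^aD_\beta\Big(\omega_A\frac{\partial\Upsilon^A}{\partial u^a_{,\alpha\beta}}\Big)
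+(D_\beta v^a)\omega_A\frac{\partial\Upsilon^A}{\partial u^a_{,\alpha\beta}} .
\endEQ
(The last term is printed with the opposite sign
in equations (2.5) and (2.8) of \Ref{Anco03}.
The sign here is the one for which \eqref{green} holds.)
Local functions $\omega_A$ with $\lin^*(\omega)=0$ on solutions
form an adjoint-symmetry.
Local functions $Q_A$ form a multiplier, with local current $\Psi^\alpha$, if
\EQ\label{conslaw}
Q_A\Upsilon^A=D_\alpha\Psi^\alpha
\endEQ
for all fields $u(x)$.

{\bf Proposition 2.1}:
For any conservation law \eqref{conslaw}, $Q_A$ is an adjoint-symmetry, and
\EQ\label{variation}
\Phi^\alpha(Q,v)\simeq\delta_v\Psi^\alpha
\endEQ
with $v$ arbitrary.

The scaling
$x^\alpha\rightarrow\lambda^{p^{(\alpha)}}x^\alpha$,
$u^a\rightarrow\lambda^{q^{(a)}}u^a$
acts through the variation $\scvar=\delta_{\scsymm}$, where
\EQ
\scsymm^a=q^{(a)}u^a-\xi^\beta u^a_{,\beta} ,\quad
\xi^\beta=p^{(\beta)}x^\beta .
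\endEQ
A local function $f$ has weight $\mu$ if $\scvar f=\mu f-\xi^\beta D_\beta f$.
As in \Ref{Anco03}, the conservation law \eqref{conslaw} is taken to be homogeneous.
That is, $\Upsilon^A$ and $Q_A$ have weights $s^{(A)}$ and $r_{(A)}$
whose sum $\sigma=r_{(A)}+s^{(A)}$ is the same for all $A$,
and the current has the matching weights,
\EQ\label{homog}
\scvar\Psi^\alpha=(\sigma+p^{(\alpha)})\Psi^\alpha-\xi^\beta D_\beta\Psi^\alpha .
\endEQ
(On a star-shaped domain, condition \eqref{homog} can be dropped;
see Proposition~3.1.)

{\bf Theorem 2.2} (Anco):
Every homogeneous conservation law \eqref{conslaw} obeys
\EQ\label{scalingformula}
\Phi^\alpha(Q,\scsymm)\simeq w\Psi^\alpha ,\quad
w=r_{(A)}+s^{(A)}+\sum_\alpha p^{(\alpha)} .
\endEQ
The factor $w$ is the scaling weight of the flux through
any hyperplane $\Sigma$ given by $\nu_\alpha x^\alpha={\rm const}$:
on solutions,
\EQ\label{flux}
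\scvar\int\Psi^\alpha\nu_\alpha\,\rmd^{n-1}x
=w\int\Psi^\alpha\nu_\alpha\,\rmd^{n-1}x .
\endEQ
Here $\scvar$ acts under the integral sign.
The equality holds up to a boundary term on each ball in $\Sigma$,
and this term tends to zero as the ball expands
if $\Psi=o(|x|^{1-n})$ on $\Sigma$.

{\bf Corollary 2.3}:
Every homogeneous conservation law that is noncritical, meaning $w\neq0$,
is given up to a curl by $\Phi^\alpha(\omega,\scsymm)$
for an adjoint-symmetry $\omega$, namely $\omega=Q/w$.

To prove Proposition~2.1, put
$K^\alpha(v)=\delta_v\Psi^\alpha-\Phi^\alpha(Q,v)$.
We vary \eqref{conslaw} and subtract \eqref{green} with $\omega=Q$.
The term $\Upsilon^A\delta_vQ_A$ vanishes on solutions, which leaves
\EQ\label{div}
D_\beta K^\beta(v)=v^a\lin^*(Q)_a .
\endEQ
All that matters about the right side is that it contains no derivative of $v$.
Let $K^\alpha$ have order at most $k$, and form the commutators
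\EQ
K^{\alpha\beta}(v)=K^\alpha(x^\beta v)-x^\beta K^\alpha(v) .
\endEQ
On solutions, their two divergences are
\begin{eqnarray}
D_\beta K^{\beta\alpha}=-K^\alpha ,
\label{first}\\
D_\beta K^{\alpha\beta}=kK^\alpha+R^\alpha ,
\label{second}
\end{eqnarray}
where $R^\alpha$ is an operator of order at most $k-1$ (zero if $k=0$).
Indeed, the left side of \eqref{first} is
$D_\beta K^\beta(x^\alpha v)-x^\alpha D_\beta K^\beta(v)-K^\alpha(v)$,
whose first two terms cancel by \eqref{div}.
For \eqref{second}, take a term $c\,D_{\gamma_1}\cdots D_{\gamma_j}v^a$ of $K^\alpha$.
The commutator replaces each $D_{\gamma_i}$ in turn by $\delta^\beta_{\gamma_i}$,
and $D_\beta$ then restores the missing derivative or else falls on $c$.
So the term comes back $j$ times, together with terms of order $j-1$.

Subtracting \eqref{first} from \eqref{second}, we obtain
\EQ\label{descent}
(k+1)K^\alpha=D_\beta(K^{\alpha\beta}-K^{\beta\alpha})-R^\alpha .
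\endEQ
Thus $K^\alpha\simeq-R^\alpha/(k+1)$.
This new operator has lower order,
and it still satisfies \eqref{div} because a curl has no divergence.
After $k+1$ such steps we reach $K^\alpha\simeq0$, which is \eqref{variation}.
The left side of \eqref{div} therefore vanishes for all $v$,
whence $\lin^*(Q)=0$ on solutions.
This proves Proposition~2.1.

For Theorem~2.2, the product rule together with \eqref{conslaw} and \eqref{homog}
gives the familiar identity (cf.\ \Ref{Anco17})
\begin{eqnarray}
D_\beta(\xi^\alpha\Psi^\beta-\xi^\beta\Psi^\alpha)
&=\Big(p^{(\alpha)}-\sum_\beta p^{(\beta)}\Big)\Psi^\alpha
-\xi^\beta D_\beta\Psi^\alpha+\xi^\alpha D_\beta\Psi^\beta
\nonumber\\
&=\scvar\Psi^\alpha-w\Psi^\alpha+\xi^\alpha Q_A\Upsilon^A .
\label{scalingcurl}
\end{eqnarray}
Hence $\scvar\Psi^\alpha\simeq w\Psi^\alpha$,
and \eqref{variation} with $v=\scsymm$ becomes \eqref{scalingformula}.
Finally, contract \eqref{scalingcurl} with $\nu_\alpha$.
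The vector $V^\beta=\nu_\alpha(\xi^\alpha\Psi^\beta-\xi^\beta\Psi^\alpha)$
satisfies $\nu_\beta V^\beta=0$ everywhere,
so $D_\beta V^\beta$ is a divergence within $\Sigma$.
Integration over a ball of radius $\rho$ in $\Sigma$ yields \eqref{flux},
with the flux of $V$ through the bounding sphere as the boundary term.
This term is $O(\rho^{n-1}\max|\Psi|)$,
the maximum being taken over that sphere.
The proof of Theorem~2.2 is complete,
and Corollary~2.3 follows on dividing by $w$.

\section{Examples and Applications}
\label{examples}

\subsection{Evolution equations}

{\it Korteweg-de Vries equation.}
The equation $u_t+uu_x+u_{xxx}=0$ has the multiplier $Q=u_{xx}+\half u^2$, with
\EQ
\Psi^t={\textstyle\frac{1}{6}}u^3-\half u_x^2 ,\quad
\Psi^x=u_tu_x+\half Q^2 .
\endEQ
In \eqref{green} we may take
\EQ
\Phi^t=\omega v ,\quad
\Phi^x=u\omega v+\omega D_x^2v-(D_x\omega)D_xv+(D_x^2\omega)v .
\endEQ
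The commutators are $K^{tx}=-u_xv$ and $K^{xt}=u_xv$.
The first step \eqref{descent}, with $k=1$, already gives the whole curl,
since $K^t=-D_x(u_xv)$ and $K^x=D_t(u_xv)$ on solutions.
For the scaling $\scsymm=-2u-3tu_t-xu_x$
we have $r=-4$, $s=-5$ and $w=-5$.
The proof thus yields, on solutions,
\EQ
Q\scsymm=-5\Psi^t+D_x(u_x\scsymm+3t\Psi^x-x\Psi^t) .
\endEQ

{\it Continuity equation.}
The boundary term in \eqref{flux} is left implicit in \Ref{Anco03},
but it need not vanish without a decay condition.
Take $u_t+z_x=0$ with $Q=1$ and $\Psi=(u,z)$.
The scaling $t\rightarrow\lambda t$, $u\rightarrow\lambda u$ gives $w=1$.
It fixes the solution $u=t/\cosh^2x$, $z=-\tanh x$,
so that $\scvar\int u\,\rmd x=0$, whereas $\int u\,\rmd x=2t$.

\subsection{Gauge theories}

{\it Yang-Mills equations.}
Differential identities among the field equations
have no effect on the proof in \secref{formula}.
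In four dimensions, under $x\rightarrow\lambda x$, $A\rightarrow\lambda^{-1}A$,
the Yang-Mills equations have weight $s=-3$,
so a multiplier of weight $r$ has $w=r+1$.
If the multiplier vanishes on solutions then so does $\Phi^\alpha(Q,\scsymm)$,
and its homogeneous current is a curl on solutions unless $r=-1$.
This recovers Proposition~3.1 of \Ref{Anco03}.

\subsection{Inhomogeneous currents}

Homogeneity is sometimes imposed only on the product $Q_A\Upsilon^A$
and not on the current \cite{Cheviakov}.
Some restriction on the domain is then unavoidable.
For instance, consider Laplace's equation for $u=(u^1,u^2)\neq0$ in two variables.
With the scaling $u\rightarrow\lambda u$, the multiplier $Q=(1,0)$ has $w=1$
and $\Phi^\alpha(Q,\scsymm)=\partial^\alpha u^1$.
One current for this multiplier is
\EQ
\Psi^\alpha=\partial^\alpha u^1
+\epsilon^{\alpha\beta}(u^1u^2_{,\beta}-u^2u^1_{,\beta})/|u|^2 .
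\endEQ
Its second term is not a curl,
having flux $\pm2\pi$ through the unit circle on the solution $u=(x^0,x^1)$.

The appropriate restriction is the usual one for the algebraic Poincar\'e lemma.
Call the domain star-shaped if, for $0\leq\lambda\leq1$,
it is mapped into itself by $u\rightarrow\lambda u$,
and its slice $u=\partial u=\cdots=0$ is mapped into itself by $x\rightarrow\lambda x$.

{\bf Proposition 3.1}:
On a star-shaped domain, relation \eqref{scalingformula} holds
for every current $\Psi^\alpha$ satisfying \eqref{conslaw},
provided only that $Q_A\Upsilon^A$ has weight $\sigma$.
So does \eqref{flux}, up to a boundary term.

By Proposition~2.1 and the integration argument above,
it suffices to show that
$J^\alpha=\scvar\Psi^\alpha-w\Psi^\alpha+\xi^\alpha Q_A\Upsilon^A$ is a curl,
where $w=\sigma+\sum_\alpha p^{(\alpha)}$.
For all fields $u$ we have
\EQ
D_\alpha J^\alpha=\Big(\sigma-w+\sum_\alpha p^{(\alpha)}\Big)Q_A\Upsilon^A=0 ,
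\endEQ
and hence $D_\alpha\delta_vJ^\alpha=0$.
The reduction \eqref{descent}, with no field equation imposed, gives
$\delta_vJ^\alpha=D_\beta\Theta^{\alpha\beta}[u](v)$
for an antisymmetric operator $\Theta^{\alpha\beta}$.
Evaluating this at the field $\lambda u$ with $v=u$, and integrating, we get
\EQ
J^\alpha=j^\alpha(x)+D_\beta\int_0^1\Theta^{\alpha\beta}[\lambda u](u)\,\rmd\lambda ,
\endEQ
where $j^\alpha$ is the value of $J^\alpha$ at the zero field.
Since $\partial_\alpha j^\alpha=0$, this last piece is also a curl:
\EQ
\fl\quad
\partial_\beta\int_0^1\lambda^{n-2}
\big(x^\beta j^\alpha(\lambda x)-x^\alpha j^\beta(\lambda x)\big)\,\rmd\lambda
=\int_0^1\frac{\rmd}{\rmd\lambda}\big(\lambda^{n-1}j^\alpha(\lambda x)\big)\,\rmd\lambda
=j^\alpha(x) .
\endEQ

\section{Conclusion}
\label{conclude}

The scaling formula \eqref{scalingformula} has been reduced to
the two commutator identities \eqref{first}, \eqref{second}
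and the weight count \eqref{scalingcurl}.
For a homogeneous current, the potential $\Theta^{\alpha\beta}$ is built from
$\Upsilon^A$, $Q_A$, $\Psi^\alpha$, $\Phi^\alpha$ and the scaling generator
by finitely many differentiations, sums and products.
It is therefore defined wherever these are,
and it is polynomial or rational whenever they are.
This explains why neither a solved form for the equations
nor any condition on the domain is needed.

Since $v$ is arbitrary in Proposition~2.1,
the same argument identifies $\Phi^\alpha(Q,\eta)$ with $\delta_\eta\Psi^\alpha$
for any symmetry $\eta$.
The relation between these two currents found in
Refs.~\cite{Anco16,AncoKara,Toth}
thus holds, to within a curl, for every smooth system.

\end{document}
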